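# Sharp threshold for the phase separation of vector solitons in spin-orbit-coupled spin-1 condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the bright vector soliton of a quasi-one-dimensional ferromagnetic spin-1 condensate with spin-orbit (SO) coupling $\gamma p_x\Sigma_z$ breaks apart, without any ansatz for the wave function. Phase separation occurs for $c_0>c_2$ and never for $c_0<c_2$, where $c_0$ and $c_2$ are the interaction strengths. In the first case a ground state exists exactly up to a critical coupling $\gamma_c$, and the transition is of first order. Beyond $\gamma_c$ the energy is minimized only in the limit of two infinitely distant polarized solitons. We bound $\gamma_c$ explicitly from both sides at every magnetization. The known variational estimate $|c_0+c_2|/\sqrt8$ is always too small, but it becomes exact in the strongly ferromagnetic limit. We also obtain its leading correction, which is logarithmic.

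## I. Introduction

A bright soliton is a wave packet in which attraction balances dispersion. Such packets have been produced in Bose-Einstein condensates (BECs) of $^7$Li [1]. In a spin-1 BEC [2] a soliton has three components, $F_z=0,\pm1$, governed by a density interaction $c_0$ and a spin interaction $c_2$. Raman lasers can add a synthetic SO coupling [3].

Without SO coupling much is known rigorously. The model is integrable at $c_0=c_2$ [4], and its real stationary solutions at that point were recently classified [5]. Ground states are known to exist when both interactions are attractive [6]. With SO coupling, spin-1 solitons have been studied mainly through particular solutions, trial functions and simulation [7].

The closest work is that of Adhikari [8], who considered the coupling $\gamma p_x\Sigma_z$ with $c_2<0$ and $c_0+c_2<0$. He found numerically that strong coupling empties the $F_z=0$ component and drives the other two apart. Equating the energies of two trial states at zero magnetization, he estimated the threshold as
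$$\gamma_0=g/\sqrt8,\qquad g=-(c_0+c_2).$$
Such a comparison does not exclude other states of lower energy, and it gives no error bound.

In this paper we minimize over all states of unit norm and magnetization $m$, with $|m|<1$. We take $\gamma\ge0$ and put $\kappa=|c_2|/g$, so that $c_0>c_2$ means $\kappa>1/2$. We prove the following.

**(i)** For $c_0>c_2$ there is a $\gamma_c$ such that a ground state exists if and only if $\gamma\le\gamma_c$. Its three components vanish nowhere, and its $F_z=0$ population stays bounded away from zero up to $\gamma_c$. For $\gamma<\gamma_c$ the set of ground states is orbitally stable. For $\gamma>\gamma_c$ every minimizing sequence splits into an $F_z=+1$ and an $F_z=-1$ soliton whose distance diverges.

**(ii)** For every $\kappa>1/2$,
$$\frac{3(1-m^2)}{32\kappa}<\frac{\gamma_c^2}{\gamma_0^2}-1<\min\left\{\sqrt{1-m^2},\ \left[\frac{3}{40(\kappa-\frac12)}\right]^{1/3}\right\}.\tag{1}$$

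**(iii)** At fixed $m$, as $\kappa\to\infty$,
$$\frac{\gamma_c^2}{\gamma_0^2}=1+\frac{1-m^2}{32}\,\frac{\ln\kappa}{\kappa}+O\!\left(\frac1\kappa\right).\tag{2}$$

**(iv)** For $c_0<c_2$ there is no transition: ground states exist and form an orbitally stable set for every $\gamma$.

In Sec. II we rewrite the energy exactly, define $\gamma_c$, and find which solitons bind to each other. In Sec. III we derive (i)–(iv) and apply them to the parameters of Ref. [8]. Section IV contains a summary.

## II. Analytical Formulation

### A. Mean-field model

In the units of Ref. [8], the energy of $\phi=(\phi_{+1},\phi_0,\phi_{-1})\in H^1(\mathbb R;\mathbb C^3)$ is
$$E=\int\Big[\tfrac12|\phi'|^2-i\gamma\phi^\dagger\Sigma_z\phi'+\tfrac{c_0}2\rho^2+\tfrac{c_2}2|\mathbf F|^2\Big]dx,$$
with density $\rho=|\phi|^2$ and spin density $\mathbf F=\phi^\dagger\boldsymbol\Sigma\phi$. The Gross-Pitaevskii equation $i\partial_t\phi_j=\delta E/\delta\phi_j^*$ is globally well posed in $H^1$. It conserves $E$, the norm $N=\int\rho$ and the magnetization $\int F_z$ [9].

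We make the usual gauge transformation together with a rescaling, $\phi_j(x)=\sqrt g\,e^{-ij\gamma x}\psi_j(gx)$. From now on all densities refer to $\psi=(\psi_+,\psi_0,\psi_-)$. With $\Theta=2\psi_+\psi_--\psi_0^2$ one has $|\mathbf F|^2=\rho^2-|\Theta|^2$. Hence $E=-\gamma^2N/2+g^2\mathcal E_q$, where
$$\mathcal E_q[\psi]=\int\Big[\tfrac12|\psi'|^2-\tfrac12\rho^2+\tfrac\kappa2|\Theta|^2+q|\psi_0|^2\Big]dx,\qquad q=\frac{\gamma^2}{2g^2}.\tag{3}$$
The value $\gamma_0$ corresponds to $q=1/16$.

Let $N_j=\int|\psi_j|^2$. We use the conserved quantities $A=N_++N_0/2$ and $B=N_-+N_0/2$, and write $e_q(A,B)$ for the infimum of $\mathcal E_q$ at fixed $A,B$. A ground state is a minimizer, and the physical case is $A=(1+m)/2$, $B=(1-m)/2$. Replacing each $\psi_j$ by $|\psi_j|$ does not raise the energy, so in estimates we may take $\psi_j\ge0$.

If $B=0$, the minimizer is the scalar soliton $\psi_+=Q_A=\frac A2\operatorname{sech}(Ax/2)$, up to translation and phase. Its energy is $-A^3/24$. Moving two such solitons of opposite polarization far apart gives
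$$e_q(A,B)\le e_\infty(A,B)\equiv-(A^3+B^3)/24.\tag{4}$$

### B. Exact expressions for the energy

Let $\psi$ be real, and put $Y=\int\Theta^2$ and $\tau(x)=\frac12\int\operatorname{sgn}(x-y)\rho(y)\,dy$. Since $\tau'=\rho$, an integration by parts gives
$$X\equiv\int|\psi'+\tau\psi|^2=\int|\psi'|^2-\int\rho^2+\frac{N^3}{12}.$$
Therefore
$$\mathcal E_q=-\frac{N^3}{24}+\frac X2+\frac\kappa2Y+qN_0.\tag{5}$$
Applied to dilations of $\psi$, the inequality $X\ge0$ gives the familiar bound
$$\Big(\int\rho^2\Big)^2\le\frac{N^3}3\int|\psi'|^2.\tag{6}$$

The same square can be completed in the matrix notation of Ref. [4]. Define
$$U=\begin{pmatrix}\psi_+&\psi_0/\sqrt2\\ \psi_0/\sqrt2&\psi_-\end{pmatrix},\qquad S(x)=\frac12\int\operatorname{sgn}(x-y)\,U^2(y)\,dy.$$
Then $U^2=\frac12(\rho+F_z\sigma_z+F_x\sigma_x)$, so $\operatorname{tr}U^4=\rho^2-\Theta^2/2$. Using $S'=U^2$ and the Hilbert-Schmidt norm, we get
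$$D\equiv\int\|U'+SU\|^2=\int\big[\|U'\|^2+\operatorname{tr}S(U^2)'+\operatorname{tr}S^2S'\big]=\int|\psi'|^2-\int\operatorname{tr}U^4+\frac{\operatorname{tr}J^3}{12},$$
where $J=\int U^2$.

Completing the square is Bogomolny's device. The inequality $D\ge0$ is of the type dual to the sharp Lieb-Thirring inequality with exponent $3/2$ [10], and cumulative mass matrices are used for Lieb-Thirring bounds in Ref. [11]. Here we also need the remainder $D$ itself.

With $M=\int F_x$ we have $\operatorname{tr}J^3=A^3+B^3+\frac34NM^2$. Writing $\nu=\kappa-\frac12$, we obtain
$$\mathcal E_q=e_\infty(A,B)+\frac D2+\frac\nu2Y+qN_0-\frac{NM^2}{32}.\tag{7}$$

Next put $a=(\psi_++\psi_-)/\sqrt2$ and $b=(\psi_+-\psi_-)/\sqrt2$, so that
$$F_z=2ab,\qquad F_x=2a\psi_0,\qquad 2a^2=\rho+\Theta.$$
For $N=1$ define
$$I=\int\Theta,\qquad\beta=\frac M{1+I},\qquad H=\int(\psi_0-\beta a)^2,$$
with $\beta=0$ if $a\equiv0$. Then $N_0=H+\frac12\beta^2(1+I)$, and so $M^2=2(1+I)(N_0-H)$. Setting $q=(1+\delta)/16$ in Eq. (7) gives
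$$16(\mathcal E_q-e_\infty)=8D+8\nu Y+(1+I)H+(\delta-I)N_0.\tag{8}$$
By the Cauchy-Schwarz inequality,
$$I\le2\sqrt{N_+N_-}-N_0\le\sqrt{1-m^2}-N_0.\tag{9}$$

### C. Critical coupling and a variational bound

Let $\kappa>1/2$ and $N=1$. The function $e_q$ is continuous and nondecreasing in $q$. By Eqs. (4), (8) and (9), it equals $e_\infty$ once $\delta\ge\sqrt{1-m^2}$. We can therefore define
$$q_c=\min\{q\ge0:\ e_q=e_\infty\},\qquad \gamma_c=g\sqrt{2q_c},\qquad \delta_c=16q_c-1=\frac{\gamma_c^2}{\gamma_0^2}-1.$$

Since $e_\infty=-\frac1{24}+\frac{1-m^2}{32}$, Eq. (5) shows that every real trial state with $N_0>0$ obeys
$$q_cN_0\ge\frac{1-m^2}{32}-\frac X2-\frac\kappa2Y.\tag{10}$$
We try $\psi=Q_1\,n(\vartheta)$, with $0\le\vartheta<\sqrt{1-m^2}$ and
$$n_\pm=\frac{1+\vartheta\pm m}{2\sqrt{1+\vartheta}},\qquad n_0^2=\frac{1-m^2-\vartheta^2}{2(1+\vartheta)}.\tag{11}$$
This unit spinor has $F_z=m\rho$ and $\Theta=\vartheta\rho$. For constant $\vartheta$ we have $X=0$ and $Y=\vartheta^2/6$. The choice $\vartheta=0$ gives the overlapping state of Ref. [8]. Taking instead $\vartheta=3(1-m^2)/(16\kappa)$, we find
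$$16q_c\ge\frac{(1+\vartheta)(1-\vartheta/2)}{1-\vartheta^2/(1-m^2)}\ge\frac{1-\vartheta/2}{1-\vartheta}>1+\frac\vartheta2.$$
This is the lower bound in Eq. (1).

### D. Stationary solitons

Let $\kappa>1/2$ and $q\ge0$, and let $\psi\ge0$ be a minimizer for some $A,B>0$. We first show that all its components are positive.

Suppose that $\psi_0\equiv0$ or $\psi_+\equiv\psi_-\equiv0$. Then $M=0$, and Eqs. (4) and (7) force $D=Y=0$. In the first case, $D=0$ gives linear first-order equations for $\psi_\pm$. These functions then never vanish, so $Y>0$. In the second case $Y=\int\psi_0^4>0$. Both cases are thus impossible.

The two constraints therefore have independent gradients, and there are multipliers $\lambda_\pm$, with $\lambda_0=(\lambda_++\lambda_-)/2$, such that
$$-\tfrac12\psi_\pm''+(\lambda_\pm-\rho)\psi_\pm+\kappa\Theta\psi_\mp=0,\qquad-\tfrac12\psi_0''+(\lambda_0+q-\rho-\kappa\Theta)\psi_0=0.\tag{12}$$
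The second equation gives $\psi_0>0$. The first can be written as
$$-\tfrac12\psi_\pm''+(\lambda_\pm-\rho+2\kappa\psi_\mp^2)\psi_\pm=\kappa\psi_0^2\psi_\mp,\tag{13}$$
so the strong maximum principle gives $\psi_\pm>0$.

Let $K=\frac12\int|\psi'|^2$. Stationarity under dilations gives $e_q=qN_0-K$. Multiplying Eq. (12) by $\psi$ and integrating then gives
$$\lambda_+A+\lambda_-B=2K-e_q=2qN_0-3e_q>0.\tag{14}$$

Both $\lambda_\pm$ are positive. Indeed, if one were negative, Eq. (13) would make that component concave at large $x$, which is impossible for a positive decaying function. By Eq. (14) at least one is positive, say $\lambda_+$. Then $\psi_0$, and hence $\psi_+$, decays exponentially. If $\lambda_-=0$, then $\psi_-''\le4\kappa\psi_+^2\psi_-$. Integrating twice gives, for large $x$,
$$\psi_-(x)\le4\kappa\int_x^\infty(y-x)\psi_+^2\psi_-\,dy\le\tfrac12\sup_{y\ge x}\psi_-(y),$$
which contradicts $\psi_->0$.

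Put $\lambda_{\min}=\min\lambda_\pm=k^2/2$. From $(\sqrt\rho)''\ge\psi\cdot\psi''/\sqrt\rho$ and Eq. (12) we get
$$(\sqrt\rho)''\ge2(\lambda_{\min}-\rho)\sqrt\rho.\tag{15}$$
The comparison principle, applied to Eqs. (15) and (13), gives for every $\epsilon>0$
$$\sqrt\rho\le C_\epsilon e^{-(k-\epsilon)|x|},\qquad\psi_j\ge c_\epsilon e^{-(k+\epsilon)|x|},\tag{16}$$
where $j=\pm$ is a component with $\lambda_j=\lambda_{\min}$.

Finally, $\Theta\ge0$ when $q>0$. To see this, write $(b,\psi_0)=r(\cos\alpha,\sin\alpha)$. Then $\Theta=a^2-r^2$ and $|\psi'|^2=a'^2+r'^2+r^2\alpha'^2$. Replace $(a,r)$ by $(\max\{a,r\},\min\{a,r\})$. This preserves $\rho$, $F_z$ and $\Theta^2$ and does not raise $K$. It would strictly lower $N_0$ if $\Theta<0$ anywhere.

### E. Binding of two solitons

Let $u,v\ge0$ have constraints $(A_1,B_1)$ and $(A_2,B_2)$. We merge them by adding densities, $h_j=(u_j^2+v_j^2)^{1/2}$, as in the mass redistribution of Lin and Chern [12].

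The quantities $\rho$, $F_z$ and $N_0$ add exactly, while $F_x^h\ge F_x^u+F_x^v\ge0$. Hence $|\mathbf F^h|^2\ge|\mathbf F^u|^2+|\mathbf F^v|^2-2\rho^u\rho^v$. The interaction density is $\frac12(\kappa-1)\rho^2-\frac12\kappa|\mathbf F|^2$. With $\alpha_j=\arctan(v_j/u_j)$ we obtain
$$\mathcal E_q[h]\le\mathcal E_q[u]+\mathcal E_q[v]+2\nu\int\rho^u\rho^v-\frac12\sum_j\int h_j^2\alpha_j'^2.\tag{17}$$
Translating $v$ far away proves subadditivity:
$$e_q(A_1+A_2,B_1+B_2)\le e_q(A_1,B_1)+e_q(A_2,B_2).\tag{18}$$

Now let $u$ and $v$ be nonzero minimizers. If $\kappa<1/2$, any overlap in Eq. (17) makes Eq. (18) strict. For $\kappa>1/2$ we show that *Eq. (18) is strict unless $u$ and $v$ are one-component solitons of opposite polarization.*

Two one-component solitons of the same polarization bind, since $(A_1+A_2)^3>A_1^3+A_2^3$. So let $u$ have three components, and assume equality in Eq. (18). The pair $(u,v)$ then minimizes $\mathcal E_q[u]+\mathcal E_q[v]$ under the summed constraints. Thus $u$ and $v$ solve Eq. (12) with the same multipliers. There are two cases.

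In the first case, $v$ has a nonzero component $j=\pm$ with $\lambda_j=\lambda_{\min}$. Both states then obey Eq. (16), and we compare exponentially small terms, in the spirit of Ref. [13]. Translate $v$ by a large distance $R$. On $[0,R]$ we have $h_j^2\ge ce^{-(k+\epsilon)R}$, and $\alpha_j$ changes by more than 1. The kinetic gain in Eq. (17) is thus at least $cR^{-1}e^{-(k+\epsilon)R}$. The repulsion is at most $CRe^{-2(k-\epsilon)R}$. For $\epsilon=k/4$ the gain dominates, a contradiction.

In the second case, up to exchanging $+$ and $-$, we have $v=(Q_{A_2},0,0)$ and $\lambda_-<\lambda_+=A_2^2/8$. Let $G=e_\infty(A_1,B_1)-e_q(A_1,B_1)$. The assumed equality and Eq. (4) bound $G$ from below, and Eq. (5) bounds it from above:
$$\tfrac18A_1A_2(A_1+A_2)\le G\le\tfrac18A_1B_1(A_1+B_1).\tag{19}$$
Hence $A_2\le B_1$. Equation (14) for $u$ now gives
$$A_1^3+B_1^3+24G\le8(\lambda_+A_1+\lambda_-B_1)<A_2^2(A_1+B_1)\le A_1A_2^2+B_1^3.$$
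So $G<A_1A_2^2/24$, which contradicts Eq. (19).

## III. Result and Discussion

### A. Ground states, stability and phase separation

Let $\kappa\ne1/2$. Consider complex states $\psi^n$ whose constraints tend to $(A,B)$ and whose energies tend to $e_q(A,B)$. By Eq. (6) they are bounded in $H^1$.

We use the profile decomposition [14], applied to each component with profiles at bounded distance grouped together. Along a subsequence, for each $l$,
$$\psi^n=\sum_{i\le l}u^i(\cdot-x_n^i)+r_n^l,\qquad |x_n^i-x_n^{i'}|\to\infty\ \ (i\ne i'),\qquad\lim_{l\to\infty}\limsup_{n\to\infty}\|r^l_n\|_4=0.$$
The squared $L^2$ norms of each component and of its derivative are additive up to $o(1)$. It follows that $\sum_i\mathcal E_q[u^i]\le e_q(A,B)$.

Let $u^i$ have constraints $(A_i,B_i)$, and put $A_*=A-\sum A_i\ge0$ and $B_*=B-\sum B_i\ge0$. Equations (18) and (4) give
$$e_q(A,B)\le\sum_ie_q(A_i,B_i)+e_\infty(A_*,B_*)\le e_q(A,B)+e_\infty(A_*,B_*).$$
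Thus $A_*=B_*=0$, every profile is a minimizer, and no pair of profiles makes Eq. (18) strict. By Sec. II E there are at most two nonzero profiles. The remainder tends to zero in $L^2$, and then in $H^1$ because the energies converge. Only two possibilities remain:

* **Compactness.** Up to translations, $\psi^n$ converges in $H^1$ to a ground state.
* **Splitting.** We have $\kappa>1/2$ and $e_q=e_\infty$. Up to phases, $\psi^n-(Q_A(\cdot-x_n),0,Q_B(\cdot-y_n))\to0$ in $H^1$, with $|x_n-y_n|\to\infty$.

Splitting is impossible if $\kappa<1/2$, or if $\kappa>1/2$ and $q<q_c$. In these cases ground states exist. Their orbital stability follows by the Cazenave-Lions argument [9]. If initial data approach the set of ground states, then by the conservation laws their evolutions, taken at arbitrary times, form a sequence of the type just considered. They therefore approach that set too. This proves (iv).

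For $q>q_c$, a ground state would have $N_0>0$ by Sec. II D. Its energy at $q_c$ would then lie below $e_\infty$, which is impossible. So there is no ground state, and every minimizing sequence splits. By conservation, a state prepared close enough to a widely separated pair stays near such pairs for all time.

To treat $q=q_c$, take positive ground states at $q_n\uparrow q_c$. They form a minimizing sequence for $q_c$. Suppose that it splits. Multiplying Eq. (12) by $\psi_\pm$ and integrating gives $\lambda_+\to A^2/8$ and $\lambda_-\to B^2/8$.

Since $\psi_0>0$, the number $-(\lambda_0+q_n)$ is the lowest eigenvalue of $-\frac12\partial_x^2-\rho-\kappa\Theta$. This potential approaches two receding wells $-Q_A^2$ and $-Q_B^2$, so the eigenvalue tends to $-\max\{A,B\}^2/8$. Hence $q_c=|A^2-B^2|/16=|m|/16$, whereas Sec. II C gave $q_c>1/16$. The sequence is therefore compact, and a ground state $\psi^c$ exists at $q_c$.

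Let $\psi$ be a ground state at $q<q_c$. Adding $\mathcal E_q[\psi]\le\mathcal E_q[\psi^c]$ and $\mathcal E_{q_c}[\psi^c]\le\mathcal E_{q_c}[\psi]$ gives $N_0[\psi]\ge N_0[\psi^c]>0$. The $F_z=0$ population thus drops discontinuously to zero at the transition. This completes (i).

At the borderline $c_0=c_2$, Eqs. (8) and (9) show that for $\delta\ge\sqrt{1-m^2}$ the two polarized solitons form a ground state at any distance.

### B. Bounds on the critical coupling

From here on $\psi$ is a positive ground state at $q=q_c$, and $\delta=\delta_c>0$. Equation (8) becomes
$$8D+8\nu Y+(1+I)H=(I-\delta)N_0.\tag{20}$$
Thus $I\ge\delta>0$, so $Y>0$ and in fact $I>\delta$. With Eq. (9) this gives $\delta<\sqrt{1-m^2}$.

For the second upper bound let $\lambda=\max\lambda_\pm$, say $\lambda=\lambda_+$. Since $q>1/16$ and $e_q=e_\infty\le-1/96$, Eq. (14) gives
$$\lambda\ge2K,\qquad\lambda\ge(1+4N_0)/32.$$
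By Eq. (6), $\|\rho\|_2^2\le\sqrt{\lambda/3}$. Integrating the equation for $\psi_+$ and using $\Theta\ge0$, we get
$$\lambda\int\psi_+\le\int\rho\psi_+\le\|\rho\|_2\sqrt{N_+}.$$

Let $P=\int\Theta^{2/3}$. Since $\Theta\le2\psi_+\psi_-$, Hölder's inequality gives $P^3\le4N_-(\int\psi_+)^2$. Together with $4N_+N_-\le(1-N_0)^2$, this yields
$$N_0P^3\le\frac{32^{3/2}}{\sqrt3}\,\frac{N_0(1-N_0)^2}{(1+4N_0)^{3/2}}\le\frac{16\sqrt{10}}9,$$
the maximum being at $N_0=1/6$. Hölder's inequality and Eq. (20) then give
$$I^4\le YP^3\le\frac{2\sqrt{10}}{9\nu}(I-\delta).\tag{21}$$
The arithmetic-geometric mean inequality gives $I^4\ge\frac{256}{27}\delta^3(I-\delta)$. Hence
$$\delta^3\le\frac{3\sqrt{10}}{128\nu}<\frac3{40\nu},$$
which completes Eq. (1).

For the two parameter sets of Ref. [8] at $m=0$, Eq. (1) gives:

| $c_0$ | $c_2$ | $\kappa$ | $\gamma_0$ | proved range |
|---|---|---|---|---|
| 10 | −10.5 | 21 | 0.1768 | $0.1771<\gamma_c<0.1900$ |
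| 10 | −12 | 6 | 0.7071 | $0.7126<\gamma_c<0.7871$ |

These upper bounds, and $\gamma_c>\gamma_0$, hold for every $m$. The couplings $0.1$ and $0.2$ (first row) and $0.6$ and $0.8$ (second row) used in Ref. [8] therefore lie on the sides of the transition assigned to them there.

### C. Strongly ferromagnetic limit

We fix $m$ and let $\kappa\to\infty$. The positive constants $c,C$ depend only on $m$.

We use $\tau\in(-\frac12,\frac12)$ as the coordinate, so that $d\tau=\rho\,dx$. A dot denotes $d/d\tau$, and $\langle\cdot\rangle$ denotes $\int\cdot\;d\tau$. Put
$$\rho_*=\tfrac14-\tau^2,\quad w=\rho-\rho_*,\quad n=\psi/\sqrt\rho,\quad z=F_z/\rho,\quad f=F_x/\rho,\quad\vartheta=\Theta/\rho.$$
The profile $\rho=Q_1^2$ corresponds to $w=0$. In these variables,
$$z^2+f^2+\vartheta^2=1,\qquad f^2=2n_0^2(1+\vartheta),\qquad 4X=\langle\dot w^2+4\rho^2|\dot n|^2\rangle.\tag{22}$$
Since $w(\pm\frac12)=0$, the Cauchy-Schwarz inequality gives
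$$|w|\le2\sqrt{X\rho_*}\le\sqrt X.\tag{23}$$

*Lower bound.* Use the trial state (11) with $\vartheta=\mu/(1+\kappa\rho_*)$, where $\mu=(1-m^2)/32$. Put $\ell=2\ln\kappa/\kappa$. Then $\langle\vartheta\rangle=\mu\ell+O(1/\kappa)$ and $\langle\vartheta^2\rangle=O(1/\kappa)$. Also $\rho_*|\dot\vartheta|\le\vartheta$, so $X=O(1/\kappa)$. Up to errors $O(1/\kappa)$,
$$\kappa Y=\mu\langle\vartheta\rangle-\langle\vartheta^2\rangle=\mu^2\ell,\qquad N_0=16\mu(1-\mu\ell).$$
Equation (10) gives $\delta_c\ge\mu\ell/2-C/\kappa$, which is one half of Eq. (2).

*The critical state is nearly single-mode.* We return to the ground state at $q_c$, for which $0\le\vartheta\le1$. By Eqs. (21) and (20), $I$, $\delta$ and $\kappa Y$ tend to zero. Since $H\le IN_0$ and $N_0=H+\frac12\beta^2(1+I)$, we have $N_0\le\beta^2\le1$ for large $\kappa$. Therefore
$$\eta\equiv\frac{D+H}{\beta^2}+\langle\vartheta^2\rangle\le CI\to0.$$
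The identity $F_x-\beta\rho=2a(\psi_0-\beta a)+\beta\Theta$ gives $\langle(f-\beta)^2\rangle\le C\beta^2\eta$. Writing $S=\frac12(\tau+T_z\sigma_z+T_x\sigma_x)$, we deduce $|T_x-\beta\tau|\le C\beta\sqrt\eta$.

The antisymmetric part of $U'+SU$ is $\frac12[S,U]$. Hence $\int(T_z\psi_0-T_xb)^2dx\le4D$. We combine this with the identities
$$\beta(T_za-\tau b)=(T_z\psi_0-T_xb)-T_z(\psi_0-\beta a)+(T_x-\beta\tau)b,$$
$$\rho(T_z-\tau z)=2a(T_za-\tau b)-T_z\Theta.$$
As $|T_z|\le\frac12$ and $a^2\le\rho$, they give $\langle(T_z-\tau z)^2\rangle\le C\eta$.

The function $y=T_z-m\tau$ vanishes at $\tau=\pm\frac12$ and satisfies $\dot y=z-m$. An integration by parts gives
$$\langle2y^2+\tau^2\dot y^2\rangle=\langle(y-\tau\dot y)^2\rangle=\langle(T_z-\tau z)^2\rangle\le C\eta.\tag{24}$$
Since $|\dot y|\le2$, it follows that $V\equiv\langle(z-m)^2\rangle\to0$.

Comparing Eqs. (5) and (7) gives $X+Y/2=D+(1-m^2-M^2)/16$. By Eq. (22),
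$$1-m^2-M^2=V+\langle(f-M)^2\rangle+\langle\vartheta^2\rangle\le V+C\eta.$$
Thus $X\le C(V+\eta)\to0$.

To bound $V$ in turn, use $|\dot z|\le2|\dot n|$ and Eqs. (22) and (24):
$$\langle\rho\dot y^2\rangle=-\langle y(\rho\dot z+\dot w\dot y-2\tau\dot y)\rangle\le C(\sqrt{\eta X}+\eta).$$
Because $\frac14=\rho+\tau^2-w$, we get $(\frac14-\sqrt X)V\le C(\sqrt{\eta X}+\eta)$. Altogether,
$$X+V\le C\eta.\tag{25}$$
Equation (22) now shows that $(n_+^2,n_0^2,n_-^2)\to(A^2,2AB,B^2)$ in $L^1(d\tau)$. It also gives $N_0\le(1-m^2)/2$.

*Length of the soliton.* Since $X\to0$,
$$\int\big(\tfrac12\psi_j'^2-\rho\psi_j^2\big)dx=\big\langle(\tfrac12\tau^2-\rho_*)n_j^2\big\rangle+o(1)=-\tfrac18N_j+o(1).$$
Multiply the equations for $\psi_\pm$ and $\psi_0$ by $\psi_\pm$ and $\psi_0/2$, respectively, add them and integrate. The result is
$$\lambda_\pm N_\pm+\tfrac12(\lambda_0+q)N_0+\tfrac12\kappa Y=\tfrac18\big(N_\pm+\tfrac12N_0\big)+o(1).$$
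The limiting linear system is invertible, and its solution is $\lambda_+=(1-B^2)/8$, $\lambda_-=(1-A^2)/8$. Hence $\lambda_{\min}\ge c$.

Let $s=\frac12-|\tau|$. By Eqs. (15) and (23), $(\sqrt\rho)''\ge c\sqrt\rho$ on the two tails $s\le s_0$, for a fixed small $s_0$. There $|\rho'|\ge c\rho$, and so $\rho\ge cs$. By Eq. (23), the bound $\rho\ge cs$ also holds between the tails.

Let $\Omega$ be the interval where $s\ge1/\kappa$. Its length is $L=\int_\Omega d\tau/\rho$. Put $s_1=\max\{1/\kappa,32X\}$. For $s\ge s_1$, Eq. (23) gives $1/\rho\le1/\rho_*+4\sqrt X\rho_*^{-3/2}$, so this region contributes at most $2\ln\kappa+C$ to $L$. The rest contributes at most $C\ln(\kappa s_1)$. With Eq. (25),
$$L\le2\ln\kappa+C\ln(2+\kappa\eta).\tag{26}$$

*Upper bound.* The norm outside $\Omega$ is $2/\kappa$. Put $\Theta_0=N_0/(16\nu)$ and $Z=\int_\Omega(\Theta-\Theta_0)^2dx$. Completing the square in Eq. (20) gives
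$$\delta N_0+8D+H+8\nu Z\le\frac{N_0^2L}{32\nu}+\frac{2N_0}\kappa.$$
On $\Omega$ we have $\rho\ge c/\kappa$, and $\int_\Omega dx/\rho\le C\kappa$. Therefore
$$\langle\vartheta^2\rangle=\int\frac{\Theta^2}{\rho}\,dx\le C\kappa Z+\frac C\kappa.$$
Since $\beta^2\ge N_0\ge c$ and $N_0\le(1-m^2)/2$, the last two bounds and Eq. (26) yield
$$\delta+c\eta\le\frac{1-m^2}{32}\,\frac{\ln\kappa}\kappa+\frac C\kappa\ln(2+\kappa\eta).$$
The quantity $C\ln(2+\kappa\eta)-c\kappa\eta$ is bounded above, and Eq. (2) follows.

The logarithm has a simple origin. The critical soliton lowers its energy by acquiring a singlet amplitude $\Theta\approx\Theta_0$, which is nearly constant over the length $2\ln\kappa$ on which the density can support it.

## IV. Summary

We have established the ground-state phase diagram of ferromagnetic spin-1 bright solitons with SO coupling $\gamma p_x\Sigma_z$, at every magnetization $|m|<1$. For $c_0<c_2$ the soliton never separates. For $c_0>c_2$ a three-component ground state persists up to and including $\gamma_c$, and then gives way discontinuously to two solitons at infinite distance.

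The threshold obeys Eq. (1). In particular, it always lies between $|c_0+c_2|/\sqrt8$ and $|c_0+c_2|/2$. It tends to the lower value as $|m|\to1$ or $\kappa\to\infty$, in the latter case according to Eq. (2).

We have not obtained a closed form for $\gamma_c$ at finite $\kappa$, nor uniqueness of the ground state.
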